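# A short proof of the Hamilton–Jacobi/conservation law correspondence on a junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardaliaguet, Forcadel, Girard and Monneau proved that, on a junction with two branches and convex Hamiltonians, the space derivative of the flux-limited viscosity solution is the entropy solution for the associated germ. We give a short direct proof. We integrate the entropy solution and insert a truncation of its primitive into Kruzhkov's inequality. The quadratic terms cancel, and what remains gives the viscosity inequality, both at the junction and away from it. Neither equation is approximated, and the Hamiltonians need not be smooth or strictly convex.

## 1. The theorem

Fix $T>0$ and let $\Omega=(0,T)\times\mathbb R$. For $\alpha=L,R$, let $H_\alpha:\mathbb R\to\mathbb R$ be convex, and let $a_\alpha<b_\alpha<c_\alpha$ satisfy
$$H_\alpha(a_\alpha)=H_\alpha(c_\alpha)=0>H_\alpha(b_\alpha)=\min H_\alpha .$$
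The paper [CFGM] assumes in addition that $H_\alpha\in C^2$ and $H_\alpha''\ge\delta>0$.

Fix a flux limiter $A$ with $\max_\alpha H_\alpha(b_\alpha)\le A\le0$. Set $H_L^+(r)=H_L(\max\{r,b_L\})$, $H_R^-(r)=H_R(\min\{r,b_R\})$, and
$$F(p_L,p_R)=\max\{A,\,H_L^+(p_L),\,H_R^-(p_R)\}.$$
Thus $F$ is nondecreasing in $p_L$ and nonincreasing in $p_R$. With $Q=[a_L,c_L]\times[a_R,c_R]$, the germ is
$$\mathcal G_A=\{k\in Q:\ H_L(k_L)=H_R(k_R)=F(k)\}.$$
It contains $a=(a_L,a_R)$ and $c=(c_L,c_R)$.

We identify a pair $k=(k_L,k_R)$ with the function equal to $k_L$ for $x<0$ and to $k_R$ for $x>0$. Likewise, $H$ means $H_L$ for $x<0$ and $H_R$ for $x>0$. The initial datum $u_0$ is Lipschitz, and $\rho_0:=u_0'$ satisfies $a\le\rho_0\le c$ a.e.

**Viscosity solutions.** A test function is a function $\varphi\in C(\Omega)$ whose restrictions to $\{x\le0\}$ and $\{x\ge0\}$ are $C^1$. At a point $(t_0,x_0)$, let $p_L,p_R$ be its left and right $x$-derivatives, and put
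$$\mu=-\varphi_t(t_0,x_0),\qquad 
\lambda=\begin{cases}H_L(p_L)&\text{if }x_0<0,\\ F(p_L,p_R)&\text{if }x_0=0,\\ H_R(p_R)&\text{if }x_0>0.\end{cases}\tag{1}$$
A continuous function $u$ on $[0,T)\times\mathbb R$ is a *subsolution* if $\lambda\le\mu$ whenever $u-\varphi$ has a local maximum at $(t_0,x_0)\in\Omega$. It is a *supersolution* if $\lambda\ge\mu$ at every local minimum. It is a *viscosity solution* if it is both and $u(0,\cdot)=u_0$.

Imbert and Monneau [IM] proved that there is exactly one viscosity solution with $u-u_0$ bounded. This is *the* viscosity solution.

**Entropy solutions.** For $\rho\in L^\infty(\Omega)$ and $k\in Q$, set
$$E_k(\phi)=\iint_\Omega\Big(|\rho-k|\,\phi_t+\operatorname{sgn}(\rho-k)\big(H(\rho)-H(k)\big)\phi_x\Big)+\int_{\mathbb R}|\rho_0-k|\,\phi(0,x)\,dx .$$
A bounded weak solution of $\rho_t+H(\rho)_x=0$ in $\{x\neq0\}$ is a *$\mathcal G_A$-entropy solution* if the following hold.

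* **(E1)** $E_k(\phi)\ge0$ for all $k\in Q$ and all smooth $\phi\ge0$ with compact support in $[0,T)\times(\mathbb R\setminus\{0\})$.
* **(E2)** $\rho(\cdot,x)$ has essential limits $\gamma_L,\gamma_R$ in $L^1(0,T)$ as $x\to0^-,0^+$, and $\gamma(t)=(\gamma_L(t),\gamma_R(t))\in\mathcal G_A$ for a.e. $t$.

By mollification, "smooth" may be replaced by "Lipschitz" in (E1).

> **Theorem.** Let $u$ be the viscosity solution and let $\rho$ be any $\mathcal G_A$-entropy solution. Then $u_x=\rho$ in the sense of distributions.

This contains the main theorem of [CFGM], Theorem 1.1 there, and it implies that the entropy solution is unique.

As noted in [CFGM], Theorem 1.2 there, for a general coupling $F_0$, is the case where $A$ is the effective limiter $A_{F_0}$. Indeed, the $F_0$-admissible solution is defined to be the $\mathcal G_{A_{F_0}}$-entropy solution, and the weak $F_0$-viscosity solution is the $A_{F_0}$-flux-limited one [IM, Prop. 2.12].

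## 2. Earlier proofs and what is new

On the line without a junction, the correspondence is classical [Cas, KR, CP]. On a junction I know of three proofs.

1. The first proof in [CFGM] discretizes both equations. It needs the convergence theorem of [GK] for the Hamilton–Jacobi scheme. For the other scheme it needs discrete entropy inequalities, compactness from a discrete Oleinik estimate, an analysis of the germ, and the uniqueness theory of [AKR].
2. The second proof in [CFGM] is given as a sketch. It uses the classical correspondence, an optimal control formula, semi-algebraic geometry and approximation of the data. As remarked there, the differentiability property it needs also follows from Monneau's trace theorem for gradients [M].
3. Forcadel, Imbert and Monneau [FIM] treat nonconvex coercive Hamiltonians, with $\rho_0\in BV$, again by proving the convergence of two schemes.

What is new here is the proof in Section 3, which also drops smoothness and strict convexity. Apart from the calculus of Lipschitz functions, its only input is the uniqueness of the viscosity solution, which the statement presupposes. In particular, it uses neither the classical correspondence nor $L^1$ contraction. The convergence of numerical schemes, a separate result of [CFGM], is neither used nor reproved.

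Steps 1–3 are standard in spirit, and I prove them in full. Inequalities adapted to stationary solutions, as in Step 1, appear in [AP, AKR]. The fact that monotonicity of $F$ gives the right sign there is noted in [FIM].

The main point is Step 4. The idea of localizing an entropy inequality on a small sublevel set of the primitive minus a test function comes from De Lellis, Otto and Westdickenberg [DOW]; see also [ALR, CC]. Their argument, which has no junction, uses a fixed strictly convex entropy and an estimate of compensated-compactness type. Here we choose a Kruzhkov entropy to fit the test function. The estimate then becomes a pointwise cancellation, and this cancellation holds across the junction.

The theorem takes $\rho$ as given. For completeness, Section 4 also recovers the existence of $\rho$ under the hypotheses of [CFGM]. That section is not used in the proof of the theorem.

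## 3. Proof of the theorem

We construct a primitive $U$ of $\rho$ and show that it is a viscosity solution. Let $M$ be a Lipschitz constant for $H_L$ and $H_R$ on a bounded interval containing the values of $\rho$, $a$ and $c$. Recall that the gradient of a Lipschitz function vanishes a.e. on its zero set.

### Step 1. Entropy inequalities across the junction

We claim that
$$E_k(\phi)\ge0\quad\text{for all }k\in\mathcal G_A\text{ and all Lipschitz }\phi\ge0\text{ with compact support in }[0,T)\times\mathbb R.\tag{2}$$
Apply (E1) to $\phi\cdot\min\{1,(|x|/\varepsilon-1)^+\}$ and let $\varepsilon\to0$. By (E2),
$$E_k(\phi)\ge\int_0^T(\sigma_L-\sigma_R)\big(F(\gamma)-F(k)\big)\,\phi(t,0)\,dt,\qquad \sigma_\alpha=\operatorname{sgn}(\gamma_\alpha-k_\alpha).$$
If $\sigma_L>\sigma_R$, then $\gamma_L\ge k_L$ and $\gamma_R\le k_R$, so $F(\gamma)\ge F(k)$. If $\sigma_L<\sigma_R$, these three inequalities are reversed. Hence the integrand is nonnegative, which proves (2).

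### Step 2. The primitive

We first check that $a\le\rho\le c$. Put
$$\eta=|\rho-a|+|\rho-c|-(c-a)=2\operatorname{dist}(\rho,[a,c]),\qquad q=\big(\operatorname{sgn}(\rho-a)+\operatorname{sgn}(\rho-c)\big)H(\rho).$$
Since $H(a)=H(c)=0$, we have $|q|\le M\eta$. Since $a\le\rho_0\le c$, inequality (2) gives
$$0\le E_a(\phi)+E_c(\phi)=\iint(\eta\phi_t+q\phi_x)\le\iint\eta\,(\phi_t+M|\phi_x|).$$
Take $\phi=(\tau-t)^+(n-Mt-|x|)^+$ with $\tau<T$. Then $\phi_t+M|\phi_x|<0$ a.e. on $\{\phi>0\}$, so $\eta=0$ a.e. there. As $\tau$ and $n$ are arbitrary, $a\le\rho\le c$ a.e.

It follows that $E_a=-E_c$, so both vanish by (2). This says that
$$\iint\big(\rho\phi_t+H(\rho)\phi_x\big)+\int\rho_0\,\phi(0,x)\,dx=0\tag{3}$$
for $\phi$ as in (2), and hence, by linearity, for $\phi$ of any sign. Define
$$U(t,x)=u_0(x)-\int_0^tH(\rho(s,x))\,ds.\tag{4}$$
For $\zeta\in C_c^\infty(\Omega)$, taking $\phi(t,x)=\int_t^T\zeta(s,x)\,ds$ in (3) gives $\iint U\zeta_x=-\iint\rho\zeta$. Thus
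$$U_x=\rho,\qquad U_t=-H(\rho)\ge0.\tag{5}$$
We take the Lipschitz representative of $U$, for which (4) holds for a.e. $x$ and all $t$. Then $U(0,\cdot)=u_0$, and $U-u_0$ is bounded. Letting $x\to0^+$ in (4) and using (E2), we also get
$$\frac{d}{dt}U(t,0)=-F(\gamma(t))\le-A\quad\text{for a.e. }t.\tag{6}$$

### Step 3. $U$ is a subsolution

Let $U-\varphi$ have a local maximum at $(t_0,x_0)$, and use the notation (1). Fix a side $\alpha$ and a subgradient $\xi$ of $H_\alpha$ at $p_\alpha$. By (5) and convexity,
$$U_t+\xi U_x\le\xi p_\alpha-H_\alpha(p_\alpha)\quad\text{a.e. on side }\alpha.$$
Suppose that $(t_0-s,x_0-\xi s)$ lies in the closure of side $\alpha$ for all small $s\ge0$. Integrating along almost every nearby parallel segment on that side, and using the continuity of $U$, we obtain
$$\varphi(t_0,x_0)-\varphi(t_0-s,x_0-\xi s)\le U(t_0,x_0)-U(t_0-s,x_0-\xi s)\le s\big(\xi p_\alpha-H_\alpha(p_\alpha)\big).$$
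Dividing by $s$ and letting $s\to0$ gives $H_\alpha(p_\alpha)\le\mu$. This settles the case $x_0\ne0$.

Now let $x_0=0$. Then $A\le\mu$ by (6). If $p_R\ge b_R$, then $H_R^-(p_R)=\min H_R\le A\le\mu$. If $p_R<b_R$, then $\xi\le0$, so the segment lies in $\{x\ge0\}$ and $H_R^-(p_R)=H_R(p_R)\le\mu$. Symmetrically, $H_L^+(p_L)\le\mu$. Hence $F(p)\le\mu$.

### Step 4. $U$ is a supersolution

Let $U-\varphi$ have a local minimum at $(t_0,x_0)$, and suppose for a contradiction that $\lambda<\mu$. Since $U_t\ge0$, we have $\mu\le0$, so $\lambda<0$. Write $s=t-t_0$ and $y=x-x_0$.

*Choice of the entropy.* We choose $k\in Q$ such that, near $(t_0,x_0)$,
$$H(k)=\lambda,\qquad ky\le py,\qquad E_k(\phi)\ge0\ \text{ for all Lipschitz }\phi\ge0\text{ supported there}.\tag{7}$$

* If $x_0\neq0$ lies on side $\alpha$, then $H_\alpha(p_\alpha)=\lambda<0$, so $p_\alpha\in[a_\alpha,c_\alpha]$. Take any $k\in Q$ with $k_\alpha=p_\alpha$, and use (E1).
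* If $x_0=0$, then $A\le\lambda<0$. Let $k_L$ be the largest solution of $H_L=\lambda$, and let $k_R$ be the smallest solution of $H_R=\lambda$. Then $k\in Q$ and $F(k)=\lambda$, so $k\in\mathcal G_A$ and (2) applies. The inequalities $H_L^+(p_L)\le\lambda$ and $H_R^-(p_R)\le\lambda$ give $p_L\le k_L$ and $p_R\ge k_R$. Thus $ky\le py$.

Set $w=U-U(t_0,x_0)+\lambda s-ky$. By (5) and (7), near $(t_0,x_0)$ we have
$$w_x=\rho-k,\qquad w_t=H(k)-H(\rho),\qquad |w_t|\le M|w_x|\quad\text{a.e.}\tag{8}$$
The local minimum of $U-\varphi$, together with $ky\le py$, gives
$$w\ge-(\mu-\lambda)s-o(|s|+|y|).\tag{9}$$

*Choice of $\phi$.* Fix $\varepsilon>0$ with $2\varepsilon(1+M)<\mu-\lambda$. On the diamond $D=\{|s|+|y|\le r\}$, put
$$\psi=-(\mu-\lambda)s+\varepsilon\,(r-2|s|-2|y|).$$
Then
$$\psi_t+M|\psi_x|<0\quad\text{a.e.}\tag{10}$$
At the centre of $D$ we have $\psi=\varepsilon r>0=w$. For $r$ small, (9) gives $\psi<w$ on $\partial D$. Therefore
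$$\phi=(\psi-w)^+\ \text{ in }D,\qquad\phi=0\ \text{ outside }D,$$
is admissible in (7), and $V=\{\phi>0\}$ is a nonempty open set.

*The cancellation.* By (7) and (8),
$$\begin{aligned}
0\le E_k(\phi)&=\iint_V\operatorname{sgn}(w_x)\big[w_x(\psi_t-w_t)-w_t(\psi_x-w_x)\big]\\
&=\iint_V\operatorname{sgn}(w_x)\big[w_x\psi_t-w_t\psi_x\big]\ \le\ \iint_V|w_x|\,\big(\psi_t+M|\psi_x|\big).
\end{aligned}$$
By (10), this forces $w_x=0$ a.e. in $V$. By (8), also $w_t=0$ a.e. in $V$. Since $\phi$ has compact support in $\Omega$, we get
$$0=\iint_\Omega\phi_t=\iint_V\psi_t<0,$$
a contradiction.

Thus $U$ is a viscosity solution with $U-u_0$ bounded. Hence $U=u$, and $u_x=\rho$ by (5). $\qquad\blacksquare$

## 4. Complement: existence of the entropy solution

In [CFGM] the numerical scheme also supplies the existence of $\rho$. No scheme is needed for this either.

> **Proposition.** If $H_\alpha\in C^2$ and $H_\alpha''\ge\delta>0$ for $\alpha=L,R$, then $u_x$ is a $\mathcal G_A$-entropy solution.

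We use three standard results, all of which [CFGM] also uses.

* *Comparison* [IM]. Consider a subsolution and a supersolution of at most linear growth. If, at $t=0$, the first lies below some uniformly continuous function and the second lies above it, then the first lies below the second at all times.
* *The correspondence without a junction* [Cas, KR, CP]. If $v$ is a Lipschitz viscosity solution of $v_t+H_\alpha(v_x)=0$ on the line, then $v_x$ is a Kruzhkov solution with datum $v_x(0,\cdot)$. By finite speed of propagation and a partition of unity, the same holds inside an open half-line.
* *Traces* [P]. If a continuous flux is constant on no interval, then every bounded Kruzhkov solution on a half-line has a strong boundary trace, that is, an essential limit in $L^1(0,T)$.

The blow-up at almost every time used below is a familiar device; compare [Car].

*Proof.* Let $C=-\min_\alpha H_\alpha(b_\alpha)$. Since $a\le u_0'\le c$, the function $u_0$ is a subsolution, and $u_0+Ct$ is a supersolution. Comparison, first with these functions and then with time translates of $u$, gives $0\le u_t\le C$. By coercivity of $H$, the function $u$ is then Lipschitz. So $\rho=u_x$ is a weak solution, satisfies (E1), and has strong traces $\gamma$. It remains to show that $\gamma(t)\in\mathcal G_A$ for a.e. $t$.

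Let $B=[-1,1]^2$ and $J\Subset(0,T)$, and regard $\gamma(t)$ as a step function of $y$. The trace property and the continuity of translations in $L^1$ give
$$\int_J\iint_B|\rho(t+\varepsilon s,\varepsilon y)-\gamma(t)|\,ds\,dy\,dt\to0\qquad(\varepsilon\to0).$$
Along some sequence $\varepsilon\to0$, the inner integral therefore tends to $0$ for a.e. $t\in J$. Fix such a $t$ and put $k=\gamma(t)$.

The functions
$$u^\varepsilon(s,y)=\varepsilon^{-1}\big(u(t+\varepsilon s,\varepsilon y)-u(t,0)\big)$$
are equi-Lipschitz, vanish at the origin, and satisfy the same viscosity inequalities as $u$. Their gradients converge in $L^1(B)$ to $(-H(k),k)$. Hence they converge uniformly on $B$ to $v=ky-H(k)s$. Continuity of $v$ forces $H_L(k_L)=H_R(k_R)=:\ell$. Since $u_t\ge0$, we have $\ell\le0$, so $k\in Q$.

Take $\varphi=-\ell s+s^2+K|y|$, with $K$ larger than the Lipschitz constant of $u$. Then $u^\varepsilon-\varphi$ attains its maximum over $B$ at points $(s_\varepsilon,0)$ with $s_\varepsilon\to0$. The subsolution inequality and $F\ge A$ give $A\le\ell$ in the limit. If $k_L\ge b_L$ or $k_R\le b_R$, it follows that $F(k)=\ell$.

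Otherwise $k_L<b_L$ and $k_R>b_R$, so $F(k)=A$. Take $\varphi=-\ell s-s^2+by$, where $b=(b_L,b_R)$. Then $v-\varphi=s^2+(k-b)y$ has a strict minimum at the origin, so the minimum points of $u^\varepsilon-\varphi$ tend to the origin. Since $H(b)\le A=F(b)$, the supersolution inequality gives $\ell\le A$ in the limit. Hence again $F(k)=\ell$.

In both cases $k\in\mathcal G_A$. $\qquad\blacksquare$
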